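\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\A{\mathcal{A}}
\newcommand\R{\mathcal{R}}
\newcommand\SC{\mathrm{SC}}
\newcommand\wt{\mathrm{wt}}
\newcommand\pos{\mathrm{pos}}
\newcommand\adr{\mathrm{adr}}
\newcommand\cut{{\upharpoonright}D}
\newcommand\x{\mathtt{x}}
\newcommand\PSPACE{\textup{PSPACE}}

\title{The Size-Change Principle for Mixed Inductive and Coinductive Types with Unbounded Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a totality test for first-order recursive definitions over nested inductive and coinductive types. It strengthens Hyvernat's size-change test, which depends on a bound $B$ on weights and a bound $D$ on depth, by removing the first bound. For each $D$, the new test accepts every definition accepted with any value of $B$, as well as definitions rejected for all $B$ and $D$, and it is \PSPACE-complete. With exact weights, checking loops one at a time is unsound, and we check finite families of loops instead. We also prove that idempotent loops suffice in the original test, which was left open, and that no decidable sound test can remove both bounds.
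\end{abstract}

\section{Introduction}

Before a proof assistant admits a recursive definition, it has to check that the definition is \emph{total}: legitimate arguments must give legitimate results. For inductive types this means termination, and for streams it means productivity. When the two kinds of types are nested, even both properties together are not enough~\cite{AD}.

Hyvernat~\cite{Hb} adapted the size-change principle of Lee, Jones and Ben-Amram~\cite{LJB} to this situation. His test composes recursive calls in all possible ways and inspects the resulting loops. Two bounds keep the set of compositions finite. Terms are cut at depth~$D$, and the constructors that are cut off are only counted. These counts, called weights, are then rounded to $\{-B,\dots,B-1,\infty\}$. We determine which of the two bounds can be dispensed with.

\subsection{The language}

We use the first-order fragment of the language \texttt{chariot}~\cite{Ha,Hb}, with several arguments and mutual recursion. A \emph{definition} is a finite list of clauses $f\,p_1\dots p_n=t$, where the $p_i$ are linear patterns and
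\[
t ::= y \mid \mathtt C\,t \mid \{\mathtt D_1=t_1;\dots;\mathtt D_k=t_k\} \mid t.\mathtt D \mid g\,t_1\dots t_m \mid h\,t_1\dots t_m \qquad(k>0).
\]
Here $g$ is one of the functions being defined and $h$ is an external function, about which we only know that it is total. On the right-hand side of a clause, the empty record counts as an external constant. Definitions are well typed and their patterns are exhaustive. Their semantics is the usual least fixed point, with lazy constructors and records, and $\bot.\mathtt D=\bot$.

Here is a definition that suffers from the rounding of weights.
{\small\begin{verbatim}
  val mix : stream(bool) -> nat -> stream(nat)
    | mix {Head = True; Tail = s} (Succ (Succ n)) = (mix s n).Tail
    | mix {Head = b; Tail = s} n =
          {Head = n; Tail = {Head = n; Tail = mix s (Succ n)}}
\end{verbatim}}\noindent
The first clause consumes two units of input and takes back one unit of output. The second produces two units of output and gives back one unit of input. The balance is always favourable, but either quantity can move in the wrong direction for arbitrarily long, so no bound $B$ is adequate.

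\subsection{Previous work}

Totality of values has a combinatorial description~\cite[Corollary~2.11]{Ha}. The types in a definition give an odd \emph{priority} to each constructor and an even priority to each record field, with a type getting a smaller priority than its subexpressions. The \emph{principal priority} of an infinite branch is the greatest one that occurs on it infinitely often. A value is total if and only if it contains no $\bot$ and all its infinite branches have even principal priority. We use this as the definition of totality.

The closest result is Hyvernat's principle~\cite[Theorem~4.4]{Hb}, which extends his termination test~\cite{H14}: a definition is total if every \emph{coherent} loop of the collapsed call-graph is decreasing. We restate it in Section~\ref{sec:collapse}, with a proviso on branches that its proof uses but its statement omits (Remark~\ref{rem:proviso}). Hyvernat asks whether it suffices to check idempotent loops~\cite[Section~4.3]{Hb}.

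For termination alone, Ben-Amram~\cite{BA} showed that the size-change principle with exact integer differences is undecidable in general, and \PSPACE-complete when each argument has at most one source (``fan-in free'' graphs). There is one counter per argument in that setting, and no parity condition. Recent work on fan-in free graphs~\cite{BLO} concerns the two-valued labels of the original principle. In proof theory, the bouncing threads of~\cite{BDKS} give an undecidable validity condition with a hierarchy of decidable approximations, much like the one obtained here by varying~$D$.

We borrow several ideas. Passing the observation of a result as an argument is in the spirit of Zantema's treatment of streams~\cite{Z}. Resolving a deep record by a choice of field comes from~\cite{H14}. Extracting non-negative cycles with Dickson's lemma, and shortening them by integer programming, is standard for counter systems~\cite{Ra,V}.

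\subsection{Results and plan of the paper}

\begin{thm}\label{thm:main}
For each $D\ge0$ there is a condition $\SC_D$ on definitions with the following properties.
\begin{enumerate}
\item Every definition satisfying $\SC_D$ is total.
\item If Hyvernat's test with bounds $B$ and $D$ accepts a definition, for any $B$, then $\SC_D$ holds. This remains true if that test only inspects the loops with $\sigma\diamond\sigma=\sigma$.
\item The definition of \texttt{mix} satisfies $\SC_D$ for all $D$. Hyvernat's test rejects it for all $B$ and~$D$.
\item For each fixed $D$, deciding $\SC_D$ is \PSPACE-complete.
\end{enumerate}
On the other hand, no decidable set of total definitions contains all the definitions that Hyvernat's test accepts for some $B$ and~$D$.
\end{thm}

Section~\ref{sec:calls} reduces totality to the absence of infinite runs in a call-graph. Section~\ref{sec:threads} defines $\SC_D$ and proves point~1. Section~\ref{sec:scp} turns $\SC_D$ into a condition on loops, gives examples and a completeness result, and proves point~4. Section~\ref{sec:collapse} contains the comparison with Hyvernat's test and the impossibility result.

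\section{Calls and Runs}\label{sec:calls}

Let $\Sigma$ consist of the constructors and fields of the definition together with, for each such letter $a$, a new constructor $\bar a$ whose priority is that of $a$ plus one. Let $P$ be the set of priorities. For a finite word $w$, the vector $|w|\in\Z^P$ counts its letters of each priority.

A \emph{tree} is a non-empty prefix-closed subset of $\Sigma^*$ in which a node with a constructor child has no other child. Every value without $\bot$ is a tree. A tree is \emph{total} if all its infinite branches have even principal priority.

We give each function an extra argument, numbered $0$. An \emph{address} is an argument number followed by a word. Its \emph{depth} and its vector $|\cdot|$ are those of the word, and a \emph{root} is an address of depth $0$. Two addresses are \emph{comparable} if one extends the other, and $\pi\cut$ is the longest prefix of $\pi$ of depth at most $D$. A \emph{configuration} for a function is a tuple of total trees, one per argument, which we regard as a set of addresses.

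\begin{defi}\label{def:call}
A \emph{call} $\alpha$ from $f$ to $g$ consists of a finite set $\Gamma$ of addresses for $f$ that contains the roots, called the \emph{guard}, and a finite term for each argument of $g$. The terms are built with constructors and non-empty records from leaves $\Omega$ and $\x.\rho$, where $\rho\in\Gamma$. A leaf $\x.\rho$ at position $\lambda$ has \emph{weight} $|\lambda|-|\rho|$.

There is a \emph{step} $v\to_\alpha v'$ between configurations if $\Gamma\subseteq v$ and $v'$ is obtained from the terms by replacing each $\x.\rho$ with the subtree of $v$ at $\rho$, and each $\Omega$ with some total tree. A \emph{run} is a sequence of consecutive steps.
\end{defi}

To extract calls from a definition, first simplify all projections of explicit records. A right-hand side is then built with constructors and records from terms $y.\delta$ and $(\phi\,t_1\dots t_m).\delta$, where $\phi$ is a function and $\delta$ is a possibly empty word of projections. Each pattern variable $y$ has an address $\rho_y$.

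\begin{defi}\label{def:graph}
The \emph{call-graph} $G$ has a call from $f$ to $g$ for each occurrence of a recursive application $g\,t_1\dots t_m$ in a clause of $f$. Let $\delta$ be the whole word of projections applied to this occurrence. Let $c$ be the word of constructors and fields leading from the top of the right-hand side to the outermost application containing the occurrence.
\begin{itemize}
\item The term for argument $j\geq1$ is $t_j$, with each outermost application (and its projections) replaced by $\Omega$, and each remaining $y.\delta'$ replaced by $\x.\rho_y\delta'$.
\item The term for argument $0$ is $\bar\delta\,\Omega$ if the occurrence lies inside an argument of a function, and $\bar\delta\;\x.(0\,\bar c)$ otherwise.
\item The guard consists of the roots, $0\,\bar c$, the nodes of the patterns, and the $\rho_y\delta'$ for all subterms $y.\delta'$ of the right-hand side.
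\end{itemize}
\end{defi}

\begin{prop}\label{prop:runs}
If $G$ has no infinite run, the definition is total.
\end{prop}
\begin{proof}
A \emph{probe} for a value is either a finite word that has a prefix at which the value is $\bot$, or an infinite branch with odd principal priority. A value is non-total exactly when it has a probe. If $w$ is a probe, the set of prefixes of $\bar w$ is a total tree, because priorities are shifted by one. Call $(\bar w,v_1,\dots,v_n)$ a \emph{counterexample} for $f$ if the $v_j$ are total and well typed and $w$ is a probe for $f(v_1,\dots,v_n)$. It suffices to show that there is a step from every counterexample to another one.

Consider the clause that applies to $v_1,\dots,v_n$. We claim the following for each term $t$ in its right-hand side and each probe $w$ for the value of $t$. There is an occurrence of some $g\,t_1\dots t_m$ in $t$ whose arguments are total and whose value has a probe $w'$, such that $w=c\gamma$ and $w'=\delta\gamma'$. Here $c$ and $\delta$ are as in Definition~\ref{def:graph}, relative to $t$, and $\gamma'=\gamma$ unless the occurrence lies inside an argument of a function.

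The proof is by induction on $t$. If $t$ starts with a constructor or a record, follow the first letter of $w$. The case $t=y.\delta$ is impossible, since this value is total. Let $t=(\phi\,t_1\dots t_m).\delta$. If some $t_j$ is non-total, apply the induction hypothesis to a probe for $t_j$; the word $c$ is empty. Otherwise $\phi$ cannot be external, and $\delta w$ is a probe for $\phi\,t_1\dots t_m$.

Apply the claim to the whole right-hand side. The guard of the corresponding call holds, by pattern matching and typing. The call leads to the counterexample formed by $\bar w'$ and the values of $t_1,\dots,t_m$.
\end{proof}

\section{Views and Threads}\label{sec:threads}

\subsection{The view graph}

We observe configurations through a \emph{window}, that is, a finite prefix-closed set $\A$ of addresses containing the roots. The window of depth $D$ is
\[
\A_D=\{\pi\gamma \mid \text{$\pi$ has depth $\le D$ or is a node of a term of $G$, and $\gamma\in\Sigma^*$ has length $\le D+1$}\}.
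\]
For fixed $D$, its size is polynomial in that of the definition.

We also fix a set $R\subseteq\Sigma$. The intended choice is the set of letters that lie on a cycle of the graph of types, so that following $R$ means following the spine of a list rather than its elements. All results hold for any choice.

The \emph{view} of a configuration $v$ is $s=v\cap\A$. A \emph{slot} of $s$ is a pair $(\pi,F)$ with $\pi\in s$ and $F\in\{\Sigma,R\}$. A \emph{track} in this slot is a triple $(\pi,F,\beta)$, where $\beta$ is a maximal path of $v$ extending $\pi$ by letters of $F$. We identify $\beta$ with the finite or infinite address that it spells.

Let $v\to_\alpha v'$, and let $(\pi,F,\beta)$ be a track of $v'$. Suppose that $\beta=\lambda\eta$, where $\alpha$ has the leaf $\x.\rho$ at position $\lambda$. Put
\[
\pi^*=\rho\pi'\ \text{ if $\pi=\lambda\pi'$},\qquad \pi^*=\rho\ \text{ if $\pi$ is a proper prefix of $\lambda$},
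\]
and let $\hat\pi$ be the longest prefix of $\pi^*$ in $\A$. If the letters of $\pi^*$ after $\hat\pi$ belong to $F$, then $(\hat\pi,F,\rho\eta)$ is a track of $v$. We call it the \emph{source} of $(\pi,F,\beta)$, and say that it \emph{uses} the leaf at $\lambda$. In all other cases there is no source.

\begin{defi}
The vertices of the \emph{view graph} are the pairs $(f,s)$, where $s$ is the view of a configuration for $f$. Each step $v\to_\alpha v'$, together with a choice of one track in each slot of the view of $v'$, gives an arc from the vertex of $v$ to that of $v'$. The arc records $\alpha$, the partial map $\theta$ that sends a slot to the slot of the source of its chosen track, and the leaves used. A slot in the domain of $\theta$ gets the weight of the leaf that it uses.
\end{defi}

This graph is finite. Along a path with maps $\theta_1,\theta_2,\dots$, the \emph{history} of a slot at time $t$ is the sequence of its successive images under $\theta_t,\theta_{t-1},\dots$, and the weight of a history is the sum of the weights met. A \emph{thread} is an infinite sequence of slots $(e_t)_{t\ge t_0}$ with $\theta_{t+1}(e_{t+1})=e_t$. Its \emph{counters} $n(t)\in\Z^P$ are the sums of the weights of $e_{t_0+1},\dots,e_t$.

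\begin{defi}
A thread is \emph{descending} if some counter $n_q$ is unbounded below and the greatest such $q$ is odd. Condition $\SC_\A$ says that every infinite path of the view graph has a descending thread. We write $\SC_D$ for $\SC_{\A_D}$.
\end{defi}

\subsection{Soundness}

Counters forget the order of letters. The first lemma shows that they still determine the principal priority of a branch that is being consumed.

\begin{lem}\label{lem:count}
Let $\beta_t=\rho_t\eta_t$ and $\beta_{t+1}=\lambda_t\eta_t$ be finite or infinite words, for $t\ge0$, where the $\lambda_t$ have bounded length and the $\rho_t$ are finite. Let $n(t)=\sum_{s<t}(|\lambda_s|-|\rho_s|)$. If only finitely many letters of $\beta_0$ are ever removed, all the $n_q$ are bounded below. Otherwise, $n_q$ is unbounded below exactly when $q$ occurs infinitely often in $\beta_0$.
\end{lem}
\begin{proof}
Let $\mu_t$ be the prefix of $\beta_0$ removed before time $t$. Then $\beta_t$ is the rest of $\beta_0$ preceded by a finite word $\gamma_t$, and $n(t)=|\gamma_t|-|\mu_t|\geq-|\mu_t|$. Whenever $\mu_{t+1}\ne\mu_t$, we have $\gamma_{t+1}=\lambda_t$. So if $\mu_t$ grows infinitely often, $n(t)+|\mu_t|$ is bounded along an infinite sequence of times.
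\end{proof}

A slot may contain many tracks. If we chose them carelessly, a thread could jump from one branch of a value to another. The second lemma provides a choice for which this eventually stops happening.

\begin{lem}\label{lem:select}
Let $X_0,X_1,\dots$ be compact Hausdorff spaces, each partitioned into at most $N$ non-empty closed \emph{cells}. Let $\varphi$ be a continuous partial map from each $X_{t+1}$ to $X_t$, with closed domain. Call $(x_t)_{t\ge t_0}$ an \emph{orbit} if $\varphi(x_{t+1})=x_t$ for all $t\geq t_0$. One can select a point $x(c)$ in each cell $c$ so that, whenever cells $(c_t)_{t\geq t_0}$ satisfy $\varphi(x(c_{t+1}))\in c_t$ for all $t$, the points $x(c_t)$ eventually form an orbit.
\end{lem}
\begin{proof}
Take a family of orbits of maximum size among those whose members lie in pairwise distinct cells from some time $T$ on. It has at most $N$ members. For $t\geq T$, select the points of these orbits in their cells, and call the other cells \emph{free}. For a point $x$ in a free cell of $X_t$, let $h(x)$ be the least $s\in[T,t]$ such that $x,\varphi(x),\dots,\varphi^{t-s}(x)$ are all defined and lie in free cells. In each free cell, select a point where $h$ is greatest. Before time $T$, select any points.

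Let $(c_t)$ be as in the statement. If $t\ge T$ and $c_{t+1}$ is occupied by an orbit of the family, then $c_t$ is occupied by the same orbit. So we are done unless all the $c_t$ are free from some time $t_1\geq T$ on. In that case,
\[
h(x(c_{t+1}))=h(\varphi(x(c_{t+1})))\le h(x(c_t))\qquad(t\ge t_1),
\]
and hence $h(x(c_t))\le t_1$ for all $t\geq t_1$. The sets $Y_t$ of points in free cells of $X_t$ with $h\le t_1$ are therefore non-empty. They are closed, and $\varphi(Y_{t+1})\subseteq Y_t$. By compactness their inverse limit is non-empty. This gives an orbit lying in free cells, which contradicts maximality.
\end{proof}

\begin{prop}\label{prop:sound}
Every infinite run lies over a path of the view graph that has no descending thread. In particular, $\SC_\A$ implies that the definition is total.
\end{prop}
\begin{proof}
Let $X_t$ be the set of tracks of the $t$-th configuration, with the slots as cells. Give each cell the usual topology on paths, generated by the sets of paths through a node. Trees are finitely branching, so $X_t$ is compact Hausdorff. The source map is defined on a finite union of such basic sets, which are also closed, and it replaces a prefix on each of them. So Lemma~\ref{lem:select} applies, and the selected tracks define a path of the view graph.

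Along a thread of this path, the selected tracks are eventually sources of one another. Their words satisfy the hypothesis of Lemma~\ref{lem:count}, and the first of them is a path in a total tree. So either all counters are bounded below, or the greatest priority whose counter is unbounded below is even. The last claim follows from Proposition~\ref{prop:runs}.
\end{proof}

\section{The Size-Change Principle}\label{sec:scp}

\subsection{Families of loops}

A vector indexed by $P$ is \emph{decreasing} if it has a negative component and the greatest priority with a negative component is odd. A \emph{loop} is a non-empty closed path $\sigma$ of the view graph. Its maps compose to a partial map $\theta_\sigma$ on the slots of its base vertex. We say that $\sigma$ \emph{retracts onto} a set $S$ of slots if $\theta_\sigma$ has image $S$ and fixes each element of $S$. For $i\in S$, we then write $w_\sigma(i)$ for the weight of the history of $i$ along $\sigma$.

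\begin{thm}[size-change principle]\label{thm:scp}
For every window $\A$, the following are equivalent, and they imply that the definition is total.
\begin{enumerate}
\item Condition $\SC_\A$ holds.
\item For every non-empty finite set $L$ of loops at the same vertex that retract onto the same set $S$, there is an $i\in S$ such that the componentwise minimum $\min_{\sigma\in L}w_\sigma(i)$ is decreasing.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $L$ and $S$ violate~2. For $i\in S$, let $e(i)$ be the greatest priority at which the minimum is negative, which is even, or $-\infty$ if there is none. Concatenate powers of loops of $L$, returning to each loop infinitely often. Choose the $k$-th exponent so large that every component on which the $k$-th loop is negative has a running total below $-k$ at the end of that power.

Between two loops, a thread of this path lies in $S$, so it eventually coincides with the thread through some fixed $i\in S$. Its counters above $e(i)$ are bounded below, because $L$ is finite and all its loops are non-negative there. Its counter $e(i)$, if $e(i)\neq-\infty$, is unbounded below. So no thread is descending.

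Conversely, take an infinite path without a descending thread. Colour each pair of times $a<b$ by their vertices and the composite map between them. Ramsey's theorem gives an infinite set $I$ of times with a common vertex and a common map $\theta$, necessarily idempotent. Let $S$ be its image. Each segment $[a,b]$ with $a<b$ in $I$ is a loop retracting onto $S$, and each $i\in S$ determines a thread that is at $i$ at all times in $I$.

Let $e(i)$ be the greatest priority whose counter on this thread is unbounded below, or $-\infty$. It is not odd. Call the counters $(i,q)$ with $q>e(i)$ \emph{protected}. They are bounded below, so by Dickson's lemma we can shrink $I$ until they are all non-decreasing along $I$. Fix $a<b$ in $I$ and let $\sigma_0=[a,b]$.

Now let $e(i)\ne-\infty$. Take a sequence of times after $b$ along which the counter $(i,e(i))$ strictly decreases. By the pigeonhole principle and Dickson's lemma, it contains times $t<t'$ such that:
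\begin{itemize}
\item the vertices at $t$ and $t'$ are equal;
\item each thread of $S$ occupies the same slot at $t$ and $t'$;
\item no protected counter is smaller at $t'$ than at $t$.
\end{itemize}
Choose $c\in I$ after $t'$ and put $\sigma_i=[a,t]\,[t,t']^k\,[t',c]$. This loop fixes $S$, and its image lies in $S$ because it begins with $[a,b]$. It is non-negative on all protected counters, and for large $k$ it is negative on $(i,e(i))$. The family consisting of $\sigma_0$ and the $\sigma_i$ violates~2.

Totality is Proposition~\ref{prop:sound}.
\end{proof}

\subsection{Examples}\label{sub:examples}

Call $G$ \emph{unary} if all records in its terms have a single field. Each term then has one leaf, which is $\Omega$ or reads one argument. So an infinite sequence of calls has \emph{argument threads}, defined like threads with arguments in place of slots.

Along a path of the view graph, every thread projects to an argument thread with the same weights. Conversely, if the term of an argument does not end in $\Omega$, every slot $(\pi,\Sigma)$ in that argument has a source. By K\"onig's lemma, every argument thread therefore lifts to a thread with the same weights. In unary examples we can thus ignore the window.

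\paragraph{The function \texttt{mix}.}
Write $T$ for the letter $\overline{\mathtt{Tail}}$, which has odd priority. The first call adds one $T$ to argument $0$ and removes two \texttt{Succ} from argument $2$. The second removes two $T$ and adds one \texttt{Succ}. Each of these two argument threads has a single non-zero counter, of odd priority, and their sum drops by one at each call. So one of them is descending, and $\SC_D$ holds for every $D$.

\paragraph{Single loops are not enough.}
Consider the following definition, where \texttt{step}, \texttt{mid} and \texttt{top} have priorities $1$, $2$ and $3$.
{\small\begin{verbatim}
  data step('x,'y) where Up : 'x -> step('x,'y) | Again : 'y -> step('x,'y)
                       | Skip : step('x,'y) -> step('x,'y)
  codata mid('x) where Out : mid('x) -> step('x, mid('x))
  data top where In : mid(top) -> top

  val swap : mid(top) -> mid(top) -> nat
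    | swap {Out = Up (In x)} y             = swap x {Out = Up (In y)}
    | swap {Out = Skip (Skip (Again x))} y = swap {Out = Up (In y)} x
    | swap x y                             = Zero
\end{verbatim}}\noindent
Let $a=\mathtt{Out\,Up\,In}$ and $b=\mathtt{Out\,Skip\,Skip\,Again}$, so that $|a|=(1,1,1)$ and $|b|=(3,1,0)$. The values $a^ib^\omega$ are total, and \texttt{swap} recurses forever on any two of them. The definition is not total.

Now take a non-empty finite sequence of calls that uses the second clause $2k$ times. Each of the two threads loses $k$ copies of $b$, and they gain $m$ and $2k-m$ copies of $a$, for some $m\in\Z$. A thread that gains $m$ copies has weight $(m-3k,\,m-k,\,m)$. If one of the two gains is negative, that thread has a decreasing weight. Otherwise $k>0$ and one gain lies in $[k,2k]$, which again gives a decreasing weight.

So every periodic path has a descending thread, and condition~2 of Theorem~\ref{thm:scp} holds whenever $L$ has one element. Simply putting $B=\infty$ in a loop-by-loop test is unsound. With a single odd priority, as in~\cite{BA}, this cannot happen: each member of a violating family already violates the condition.

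\medskip
The next proposition shows that, for linear unary calls, counting loses no information about totality. Its only blind spot is a sequence of calls that fails to pattern-match.

\begin{prop}\label{prop:complete}
Suppose that $G$ is unary and that no call has two leaves reading the same argument. Consider an infinite sequence of calls that can be executed on some trees, total or not. It can be executed on total trees if and only if it has no descending argument thread.
\end{prop}
\begin{proof}
Necessity follows from Proposition~\ref{prop:sound}. For sufficiency, take an execution. Each tree that enters it, initially or through an $\Omega$, is passed along a unique sequence of arguments. Prune this tree to its root and the prefixes of those of its nodes that are ever tested by a guard. The execution remains valid.

Guards have bounded depth. So if finitely many letters of the tree are removed, the pruned tree is finite. Otherwise its only infinite branch is the word of removed letters, whose principal priority is even by Lemma~\ref{lem:count}. All trees in the pruned execution are thus total.
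\end{proof}

Hence, for such a $G$ in which every sequence of consecutive calls can be executed on some trees, $\SC_D$ is \emph{equivalent} to the absence of infinite runs. For example, this applies when arguments keep their places and each one either involves a single letter, or is never extended and has only its removed letters tested.

\subsection{Deciding the condition}

\begin{lem}\label{lem:short}
Consider a graph with $V$ vertices and arc weights in $[-M,M]^d\cap\Z^d$, where $M,d\geq1$. Prescribe the sign ``$\geq0$'' or ``$<0$'' for some of the coordinates. If a path between two given vertices has a weight with these signs, then some such path has length $(2VMd)^{O(d)}$.
\end{lem}
\begin{proof}
Cut the path at one occurrence of each vertex that it visits, and remove simple cycles from each piece until none is left. The remaining path has length at most $V(V+1)$ and visits the same vertices. So any number of copies of the removed cycles can be inserted back. These cycles have at most $(2VM+1)^d$ distinct weights.

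With slack variables, the sign conditions form a system of at most $d$ linear equations in the multiplicities of these weights. By~\cite{Pa}, a system of $m$ equations in $n$ unknowns, with integer coefficients bounded by $a$ in absolute value, that has a solution in $\N^n$ has one with entries at most $n(ma)^{2m+1}$. The bound follows.
\end{proof}

\begin{thm}\label{thm:pspace}
Condition $\SC_\A$ is decidable in space polynomial in the sizes of $G$ and $\A$. For each fixed $D$, deciding $\SC_D$ is \PSPACE-complete.
\end{thm}
\begin{proof}
Vertices and arcs of the view graph have polynomial size, and arcs can be recognized in polynomial space. Indeed, a step $v\to_\alpha v'$ witnessing an arc can be pruned so that $v$ only contains prefixes of addresses in $\A$, in the guard, or of the form $\rho\pi'$ with $\x.\rho$ a leaf at $\lambda$ and $\lambda\pi'\in\A$. The trees replacing $\Omega$ can be pruned to the window. Only the part of a chosen track inside the terms of $\alpha$ matters.

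To refute condition~2 of Theorem~\ref{thm:scp}, guess a vertex, a set $S$ of slots, and values $e(i)$ for $i\in S$, each even or $-\infty$. We need a loop retracting onto $S$ that is non-negative on all $(j,q)$ with $q>e(j)$. For each $i$ with $e(i)\neq-\infty$, we also need such a loop that is negative on $(i,e(i))$.

Each of these loops is a path in an auxiliary graph. A vertex of that graph records the current vertex of the view graph, the composite map so far, the slots currently occupied by the histories of $S$, and whether an arc has been taken. This graph has exponential size, and its weights have polynomial dimension. By Lemma~\ref{lem:short}, a path of exponential length suffices. It can be guessed arc by arc, with counters in binary. Savitch's theorem gives the upper bound.

For hardness, we reduce from emptiness of the intersection of deterministic automata~\cite{Ko}. Take automata with disjoint sets of states, and write $q\cdot a$ for transitions. Define a function with an argument $x_q$ of type \texttt{nat} for each state, an argument $z$ of type \texttt{nat}, and an argument that selects the clause and is supplied by an external function at each call. Besides a non-recursive default, it has the following clauses.
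\begin{itemize}
\item For each input letter $a$, a clause removes a \texttt{Succ} from $z$ and replaces each $x_q$ by $x_{q\cdot a}$.
\item A clause $\#$ replaces $z$ by $\Omega$. For each automaton, with initial state $q_0$, it matches $x_{q_0}$ against $\mathtt{Succ}\,y$. It then replaces the $x_q$ of that automaton by $\mathtt{Succ}\,y$ if $q$ is accepting, and by $y$ otherwise.
\end{itemize}

Suppose that all automata accept a word. Start with $x_q=1$ for all accepting $q$, and repeat the reversed word followed by $\#$. Each $x_{q_0}$ equals $1$ before each $\#$, so we get an infinite run, and $\SC_D$ fails.

Suppose that the intersection is empty. The call-graph is unary. A sequence of calls with finitely many $\#$ has a descending thread through $z$. If there are infinitely many $\#$, each automaton has a thread that is at $x_{q_0}$ before every $\#$. Between two such times its weight is $0$ if the automaton accepts the reversed block of letters, and $-1$ otherwise. Some automaton rejects infinitely many blocks, and its thread is descending. So $\SC_D$ holds.
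\end{proof}

\section{Comparison with Collapsed Composition}\label{sec:collapse}

\subsection{Hyvernat's test}

We write out the normal forms of~\cite[Section~3.3]{Hb} in our notation. Fix $B>0$ and $D\ge0$.

An \emph{approximate call} is a tuple of terms as in Definition~\ref{def:call}, whose leaves are triples $\ell=(\pi,m,\rho)$: a position, a \emph{mark} and an address. The mark is ``exact'', or $\Omega$, or a vector $W\in(\Z\cup\{\infty\})^P$. These leaves are the terms $\delta\x$, $\Omega\delta\x$ and $\langle W\rangle\delta\x$ of~\cite{Hb}, where the destructors $\delta$ read $\rho$. A leaf not marked $\Omega$ has weight
\[
\wt(\ell)=|\pi|+W-|\rho|,
\]
where $W=0$ for an exact leaf.

The branch above the function name in~\cite{Hb} is our argument $0$. Its constructors and fields form the address, its destructors form the position, and its ``negated'' weight is $\wt$, with priorities shifted by one. Records on this branch are counted, as in the examples of~\cite{Hb}.

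For each call $\alpha$ of $G$, the call-graph of~\cite{Hb} contains an approximate call $\alpha^\circ$ with the same terms. Each $\x.\rho$ is an exact leaf, and each $\Omega$ carries an address from the guard.

We write products in the order in which the calls are made. The \emph{collapsed composition} $\sigma\diamond\tau$ is computed in two stages. The first treats each leaf $(\pi,m,\rho)$ of $\tau$. If $\rho$ is comparable with no leaf position of $\sigma$, the product is $\mathbf0$. Otherwise there are three cases.
\begin{itemize}
\item[(a)] If $\rho=\pi_1\gamma$ for a leaf $(\pi_1,m_1,\rho_1)$ of $\sigma$, the address becomes $\rho_1\gamma$ if $m_1$ is exact, and $\rho_1$ otherwise.
\item[(b)] If $\rho$ is an inner node of $\sigma$ and $m$ is exact, the leaf is replaced by the subterm of $\sigma$ at $\rho$.
\item[(c)] If $\rho$ is an inner node of $\sigma$ and $m$ is not exact, choose a leaf $(\rho\gamma,m_1,\rho_1)$ of $\sigma$. The address becomes $\rho_1$, and the leaf \emph{absorbs} $\gamma$.
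\end{itemize}
In the second stage, each inner node of depth $D$ is replaced by a chosen leaf below it, which absorbs the letters in between. Each address $\rho$ is replaced by $\rho\cut$.

Every resulting leaf has a \emph{parent} in $\sigma$ and one in $\tau$. It is marked $\Omega$ if a parent is, or if it absorbed a field. It is exact if both parents are and the second stage did not alter it. Otherwise its mark is the vector that makes its weight the sum of those of its parents, \emph{rounded} by sending components below $-B$ to $-B$ and components at least $B$ to $\infty$. The possible choices give the \emph{summands} of $\sigma\diamond\tau$.

Let $G^*$ be the closure of the initial approximate calls under taking summands of non-zero products. A loop of $G^*$ \emph{passes} if it has a leaf, not marked $\Omega$, whose position and address are comparable and whose weight is decreasing. Thanks to the shift of priorities, this covers both conditions of~\cite[Theorem~4.4]{Hb}. The test \emph{accepts} if all coherent loops pass. We only need two facts about coherence, both immediate from its definition: $\sigma$ is coherent if $\sigma\diamond\sigma=\sigma$, and it is not coherent if $\sigma\diamond\sigma=\mathbf0$.

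\begin{rem}\label{rem:proviso}
The comparability proviso is not printed in~\cite[Theorem~4.4]{Hb}. The proof there relies on it when it concatenates a branch with itself, and it cannot be dropped. The clause
\begin{center}\small
\verb|f {Fst = Succ n; Snd = m} = f {Fst = Succ n; Snd = n}|
\end{center}
does not terminate. Yet for $D\ge3$ its call is the only element of $G^*$, and the branch through \texttt{Snd} has a decreasing weight.
\end{rem}

\subsection{Idempotent loops suffice}

\begin{thm}\label{thm:idem}
If every loop $\sigma$ of $G^*$ with $\sigma\diamond\sigma=\sigma$ passes, then $\SC_D$ holds. In particular, the definition is total.
\end{thm}

Since $\diamond$ is not associative, Ramsey's theorem does not by itself give an idempotent loop. We will build one from an arbitrary path, keeping enough information to read a thread back from it.

A leaf not marked $\Omega$ in a product of calls descends from one exact leaf of each call. We call these its \emph{ancestors}, and write $w(\ell)$ for the sum of their weights.

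\begin{lem}\label{lem:weights}
Let $\ell$ be such a leaf, with mark $W$. Then $w(\ell)\le\wt(\ell)$. For even $q$ we have $W_q\le0$. If moreover $W_q=0$, then the marks of both parents also vanish at $q$, and $w(\ell)_q=\wt(\ell)_q$.
\end{lem}
\begin{proof}
We argue by induction on the product. Before rounding, $W$ is the sum of the marks of the parents, plus the count of absorbed letters, minus the count of letters dropped from addresses. Absorbed letters are constructors occurring in positions, that is, original constructors or barred fields. All of them have odd priority. So each contribution to an even component is at most $0$. Rounding never lowers a component, fixes $0$, and keeps negative components negative.
\end{proof}

Fix an infinite path of the view graph for $\A_D$, with views $s_0,s_1,\dots$ and calls $\alpha_1,\alpha_2,\dots$. Let $r_{i,i}$ be the identity call and $r_{i,i+1}=\alpha_{i+1}^\circ$, which is obtained from the identity by the first stage alone. For $j>i$, let $r_{i,j+1}$ be any summand of $r_{i,j}\diamond\alpha^\circ_{j+1}$.

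An approximate call \emph{fits} a configuration if all its nodes belong to the configuration and its inner nodes have the same children there. A node is in the \emph{zone} of a leaf if it is comparable with the position of that leaf and of no other.

A product of $\alpha^\circ_{i+1},\dots,\alpha^\circ_j$ \emph{follows} $[i,j]$ if the next two properties hold for each leaf $(\pi,m,\rho)$ not marked $\Omega$ and each $\nu\in s_j$ in its zone.
\begin{itemize}
\item The history of $(\nu,\Sigma)$ goes back to time $i$ and uses the ancestors of the leaf.
\item At time $i$, it is at a node extending $\rho\cut$. If the leaf is exact and $\nu=\pi\gamma$, that node extends $(\rho\gamma)\cut$.
\end{itemize}

\begin{lem}\label{lem:fold}
Each $r_{i,j}$ exists, fits every configuration with view $s_j$, and follows $[i,j]$. Each of its addresses $\rho$ satisfies $\rho\cut\in s_i$.
\end{lem}
\begin{proof}
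We use induction on $j$, the case $j=i$ being trivial. The nodes of $r_{i,j}$ have depth at most $D$ or are nodes of a call. So their extensions by up to $D+1$ letters lie in the window. In particular, fitting depends only on the view.

Let $v\to_\alpha v'$ be a step witnessing the arc from time $j$ to time $j+1$. The addresses of $\alpha^\circ$ lie in its guard, hence in $v$. Since $r_{i,j}$ fits $v$, each of them is comparable with a leaf position, and the product is non-zero. The result of the first stage fits $v'$, and so does $r_{i,j+1}$.

Let $\ell$ be a new leaf. Write $\ell_1=(\pi_1,m_1,\rho_1)$ for its parent in $r_{i,j}$, and $\lambda$ and $\rho'$ for the position and address of its parent in $\alpha^\circ$. Up to the cut at depth $D$, the address of $\ell$ is $\rho_1$, unless $\ell_1$ is exact and $\rho'=\pi_1\gamma$. In that case it is $\rho_1\gamma$. Then $\pi_1(\gamma\cut)\in s_j$, and the history of this node shows that $(\rho_1\gamma)\cut\in s_i$. This proves the claim on addresses.

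Suppose that $\ell$ is not marked $\Omega$, and let $\nu\in s_{j+1}$ be in its zone. Since $\ell$ absorbed only constructors, $\nu$ is also in its zone before the second stage. So $\lambda$ is the only leaf position of $\alpha$ comparable with $\nu$, and every track in $(\nu,\Sigma)$ uses that leaf.

The node $\nu^*$ is in the zone of $\ell_1$. In case~(a) this is because it extends $\rho'$, and hence $\pi_1$. In case~(b) it is because the subterm at $\rho'$ was copied to $\lambda$. If $\nu^*$ is a prefix of $\pi_1$, then $\hat\nu=\nu^*$. If $\nu^*=\pi_1\eta$, then $\hat\nu$ extends $\pi_1(\eta\cut)$. In both cases $\hat\nu$ is in the zone of $\ell_1$.

By induction, the history goes on to time $i$ and reaches a node extending $\rho_1\cut$. This node extends $(\rho_1\eta)\cut$ if $\ell_1$ is exact and $\nu^*=\pi_1\eta$. When $\ell_1$ is exact and $\rho'=\pi_1\gamma$, the word $\eta$ extends $\gamma$. So the node always extends the address of $\ell$, cut at depth $D$. Finally, let $\ell$ be exact, with position $\pi$ and address $\rho_1\gamma$, where $\gamma$ is empty in case~(b). If $\nu=\pi\gamma'$, then $\eta=\gamma\gamma'$, as required.
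\end{proof}

By Ramsey's theorem there are even times $i_0<i_1<\cdots$ with a common vertex, of view $s$, such that all the $r_{i_h,i_k}$ with $h<k$ are equal to the same loop $r\in G^*$. The positions and addresses of $r$ have depth at most $D$. Call an exact leaf \emph{fixed} if its position equals its address.

\begin{lem}\label{lem:fixed}
The address of each exact leaf of $r$ extends the position of a fixed leaf.
\end{lem}
\begin{proof}
A call acts on addresses by sending $\lambda\gamma$ to $\rho\gamma$, for each leaf $\x.\rho$ at position $\lambda$. Let $\Theta_{t,k}$ be the composite of these partial maps from time $k$ back to time $t$. An exact leaf of $r_{i,k}$, with position $\pi$ and address $\rho$, descends from an exact leaf of $r_{i,t}$, with position $\pi_1$ and address $\rho_1$. By cases~(a) and~(b) and downward induction on $t$, there is a word $\gamma$ with
\[
\Theta_{t,k}(\pi)=\pi_1\gamma\quad\text{and}\quad\rho=\rho_1\gamma.
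\]
Take $t=i_1$ and $k=i_2$. With $i=i_1$, the call $r_{i,t}$ is the identity, so $\Theta_{t,k}(\pi)=\rho$. With $i=i_0$ we have $r_{i,t}=r$, so we get an exact leaf of $r$ with $\pi_1\gamma=\rho=\rho_1\gamma$.
\end{proof}

Let $\R\subseteq G^*$ be the closure of $\{r\}$ under taking summands of products. Let $A$ be the set of nodes of $s$ of depth at most $D$.

\begin{lem}\label{lem:powers}
Products in $\R$ are non-zero. Every element of $\R$ has the same nodes and the same exact leaves as $r$, and its addresses lie in $A$. If it is a product of $n$ copies of $r$, it follows $[i_h,i_{h+n}]$ for all $h$.
\end{lem}
\begin{proof}
These properties hold for $r$ by Lemma~\ref{lem:fold}. Suppose that they hold for $\sigma$ and $\tau$. Every address in $A$ is comparable with a leaf position, so $\sigma\diamond\tau\neq\mathbf0$. By Lemma~\ref{lem:fixed}, case~(b) does not occur, and the exact leaves are reproduced unchanged. Other leaves keep their positions and remain non-exact. A new address is an address of $\sigma$, or has the form $(\rho_1\gamma)\cut$ for an exact leaf of $r$ at $\pi_1$ with address $\rho_1$ and $\pi_1\gamma\in s$. The latter lies in $s$ because $r$ follows $[i_0,i_1]$.

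Consider a leaf of the product not marked $\Omega$. Let its parent in $\tau$ have address $\rho$, and its parent in $\sigma$ have position $\pi_1$. A history starting in its zone crosses the interval of $\tau$ and reaches a node $\nu$ extending $\rho$. Either $\rho$ extends $\pi_1$, or a word of constructors leads from $\rho$ to $\pi_1$. So $\nu$ is in the zone of the parent in $\sigma$. The history therefore crosses the interval of $\sigma$, and reaches a node extending the new address.

If the leaf is exact and the history starts at $\pi\gamma$, where $\pi$ is its position, then $\nu$ extends $(\rho\gamma)\cut$. The parent in $\sigma$ is fixed, so the final node extends $\nu\cut$, and hence $(\rho\gamma)\cut$.
\end{proof}

\begin{lem}\label{lem:idempotent}
Some $\sigma\in\R$ satisfies $\sigma\diamond\sigma=\sigma$.
\end{lem}
\begin{proof}
For each $\rho\in A$, choose a leaf position $\lambda(\rho)$ comparable with $\rho$. Write $\sigma*\tau$ for the summand of $\sigma\diamond\tau$ given by these choices. For $\sigma\in\R$, define $\varphi_\sigma:A\to A$ by two cases:
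\begin{itemize}
\item $\varphi_\sigma(\rho)=(\rho_1\gamma)\cut$, if the leaf at $\lambda(\rho)$ is exact with address $\rho_1$ and $\rho=\lambda(\rho)\gamma$;
\item otherwise, $\varphi_\sigma(\rho)$ is the address in $\sigma$ of the leaf at $\lambda(\rho)$.
\end{itemize}
The leaf at $\pi$ in $\sigma$ has address $\varphi_\sigma(\pi)$. A leaf with address $\rho$ in $\tau$ has address $\varphi_\sigma(\rho)$ in $\sigma*\tau$.

We have $\varphi_{\sigma*\tau}=\varphi_\sigma\circ\varphi_\tau$. In the second case this is the previous sentence. In the first case both sides give $\varphi_\tau(\rho)$, because this address extends the position of a fixed leaf.

\emph{Addresses.} Take $r'\in\R$ with as few distinct addresses as possible. Let $\sigma_0$ be a $*$-product of copies of $r'$ for which $\varphi=\varphi_{\sigma_0}$ is idempotent, and put $\sigma_{k+1}=\sigma_k*\sigma_k$. Each leaf has the same address in all the $\sigma_k$, and $\varphi$ fixes these addresses. They form a set $J$ that is an image of the set of addresses of $r'$, so $J$ also has minimum size.

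Suppose that some $\rho\in J$ is an inner node lying above a leaf whose address is not $\rho$. In $\sigma_k\diamond\sigma_k$, choose that leaf whenever the address $\rho$ is read, and use $\lambda$ elsewhere. We obtain an element of $\R$ with addresses in $J\setminus\{\rho\}$, which contradicts minimality. So the choices in case~(c) do not affect addresses. They do not affect marks either: if there are several choices, each of them absorbs a field. Thus $\sigma_{k+1}$ is the only summand of $\sigma_k\diamond\sigma_k$.

\emph{Marks.} For a leaf position $\pi$ with address $\rho$, put $\pi'=\lambda(\rho)$. Then $(\pi')'=\pi'$. Indeed, in the second case of the definition of $\varphi(\rho)$, the leaf at $\pi'$ has address $\varphi(\rho)=\rho$. In the first case, $\rho=\varphi(\rho)$ extends the position of a fixed leaf, which must be $\pi'$.

The parents of the leaf at $\pi$ in $\sigma_{k+1}$ are the leaves at $\pi$ and $\pi'$ in $\sigma_k$. The mark $\Omega$ is never lost, so the set of leaves carrying it stabilizes. After that, each vector mark $W$ at $\pi$ is replaced by the rounding of $W+W'+c$, where $W'$ is the mark at $\pi'$ and $c$ does not depend on $k$. If $\pi=\pi'$, each component evolves by iterating a monotone map on a finite chain, so it stabilizes. Once these marks are constant, the same argument applies to the others. Hence $\sigma_{k+1}=\sigma_k$ for large $k$.
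\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idem}]
Take $\sigma$ from Lemma~\ref{lem:idempotent}, a product of $n$ copies of $r$. By hypothesis it has a leaf $\ell$, with position $\pi$, mark $W$ and address $\rho$, such that $\pi$ and $\rho$ are comparable and $\wt(\ell)$ is decreasing.

We claim that every node of $s$ extending $\rho$ is in the zone of $\ell$, and that $|\pi|_q\le|\rho|_q$ for even $q$. This is clear if $\rho$ extends $\pi$. Otherwise $\rho$ is an inner node, and $\ell$ is not exact by Lemma~\ref{lem:fixed}. As $\ell$ is not marked $\Omega$ in $\sigma\diamond\sigma$, only constructors lie between $\rho$ and $\pi$. They have odd priorities, and the claim follows.

Cut the path into the blocks $[i_{hn},i_{(h+1)n}]$. By Lemma~\ref{lem:powers} and the claim, a history that is in the zone of $\ell$ at the end of a block is also in it at the beginning. So there are arbitrarily long such histories reaching time $i_0$. By K\"onig's lemma, there is a thread that uses the ancestors of $\ell$ in every block.

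Let $p$ be the greatest priority with $\wt(\ell)_p<0$, which is odd. By Lemma~\ref{lem:weights}, the counter $n_p$ drops by at least one in each block, so it is unbounded below.

Let $q>p$ be even. We have $0\le\wt(\ell)_q=W_q+|\pi|_q-|\rho|_q$, where $W_q\le0$ and $|\pi|_q\le|\rho|_q$. So $W_q=\wt(\ell)_q=0$. By Lemma~\ref{lem:weights}, the counter $n_q$ has the same value at both ends of each block. The same lemma shows that all the leaves from which $\ell$ descends have marks that vanish at $q$. Within a copy of $r$ starting at time $i$, the variation of $n_q$ up to time $t$ is therefore $|\pi_t|_q-|\rho_t|_q$, where $\pi_t$ and $\rho_t$ are the position and address of a leaf of $r_{i,t}$. This is at least $-K$, where $K$ bounds $D$ and the depths of all guards. So $n_q\geq-nK$ throughout.

The greatest priority whose counter is unbounded below is thus odd, and the thread is descending.
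\end{proof}

\subsection{The role of the two bounds}

\begin{prop}\label{prop:mix}
Hyvernat's test rejects \texttt{mix} for all $B$ and $D$.
\end{prop}
\begin{proof}
Let $N=D+2B+2$. Compose, from left to right, $N$ copies of the first call and then $N$ copies of the second. Each of the arguments $0$ and $2$ receives $N$ consecutive constructors. The position of its leaf reaches depth $D$, after which its mark climbs from at least $-B$ to $\infty$ at the priority concerned. It then stays there, and its other components are zero. The leaf of argument $1$ is at the root, with address $\mathtt{Tail}^D$ and mark $-B$ at the even priority of \texttt{Tail}. The resulting loop equals its own square, and none of its leaves has a decreasing weight.
\end{proof}

One would like to remove $D$ as well, and obtain a single test containing all the others. This is impossible.

\begin{thm}\label{thm:impossible}
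No decidable set of total definitions contains all the definitions that Hyvernat's test accepts for $B=1$ and some $D$.
\end{thm}
\begin{proof}
Consider deterministic two-counter machines that start with empty counters and have two halting states, $\mathit{yes}$ and $\mathit{no}$, which they only enter with empty counters. Such machines compute all partial recursive functions~\cite{Mi}. So no decidable set contains all the machines that reach $\mathit{no}$ and none of those that reach $\mathit{yes}$.

Given a machine, define a function $f_q\,x\,y\,z\,z'$ on \texttt{nat} for each state $q$. An increment and a test of $x$ give the following clauses, and $y$ is treated likewise:
\begin{align*}
f_q\ x\ y\ (\mathtt{Succ}\,z)\ z'&=f_{q'}\ (\mathtt{Succ}\,x)\ y\ z\ z' &&\text{(increment)}\\
f_q\ (\mathtt{Succ}\,x)\ y\ (\mathtt{Succ}\,z)\ z'&=f_{q'}\ x\ y\ z\ z' &&\text{(test, non-zero)}\\
f_q\ (\mathtt{Zero}\,u)\ y\ (\mathtt{Succ}\,z)\ z'&=f_{q''}\ (\mathtt{Zero}\,u)\ y\ z\ z' &&\text{(test, zero).}
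\end{align*}
Add the \emph{restart} clause
\[
f_{\mathit{yes}}\ (\mathtt{Zero}\,u)\ (\mathtt{Zero}\,u')\ z\ z'=f_{\mathit{init}}\ (\mathtt{Zero}\,u)\ (\mathtt{Zero}\,u')\ z'\ z',
\]
and let all other cases return $z'$. If the machine reaches $\mathit{yes}$ in $T$ steps, then $f_{\mathit{init}}\,0\,0\,T\,T=\bot$, and the definition is not total. It remains to show that, if the machine reaches $\mathit{no}$ in $T$ steps, the test accepts with $D=T+1$.

A loop built without the restart passes, thanks to the leaf of $z$. Let $\sigma$ be a loop built with the restart. We show that $\sigma\diamond\sigma=\mathbf0$, so that $\sigma$ is not coherent.

The sequence of calls of $\sigma\diamond\sigma$ contains two restarts. Within $T$ calls after the first one, it must leave the computation of the machine by taking the wrong branch of a test, say on $x$. From now on we only look at the argument $x$. Some factor of at most $D$ calls has uncollapsed composition $\mathbf0$; let $\Phi$ be a shortest one. For a proper factor $Q$ of $\Phi$, the composition is an exact leaf whose position $\pos(Q)$ and address $\adr(Q)$ have depth at most $D$. Any non-zero collapsed product of $Q$ therefore has this same leaf.

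We claim that if a non-zero product $\sigma_1\diamond\sigma_2$ ends with such a $Q$, its position extends $\pos(Q)$. The proof is by induction on the bracketing. If $Q$ lies within $\sigma_2$, it suffices to note that the new position extends that of $\sigma_2$, cut at depth $D$. Otherwise $Q=Q_1Q_2$, where $\sigma_2$ is a product of $Q_2$ and $\sigma_1$ ends with $Q_1$. If $\adr(Q_2)$ extends $\pos(Q_1)$, then $\pos(Q)=\pos(Q_2)$ and we are done. If not, $\pos(Q_1)=\adr(Q_2)\gamma$ and $\pos(Q)=\pos(Q_2)\gamma$ for some $\gamma$, and case~(b) gives the claim. Symmetrically, using case~(a), a non-zero product that begins with $Q$ has an address extending $\adr(Q)$.

Now take the smallest subproduct of $\sigma\diamond\sigma$ containing $\Phi$. It splits $\Phi$ into non-empty factors $Q_1Q_2$, where $\pos(Q_1)$ and $\adr(Q_2)$ are incomparable. By the claim, this subproduct is $\mathbf0$, and so is $\sigma\diamond\sigma$.
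\end{proof}

Theorem~\ref{thm:main} now follows. Point~1 is Proposition~\ref{prop:sound}, and point~2 is Theorem~\ref{thm:idem}. Point~3 combines Section~\ref{sub:examples} with Proposition~\ref{prop:mix}. Point~4 is Theorem~\ref{thm:pspace}, and the last statement is Theorem~\ref{thm:impossible}.

\section*{Concluding Remarks}

\subsubsection*{Choosing the bound}
The depth cannot be chosen automatically without loss. If some computable function returned a suitable $D$ whenever one exists, the resulting test would contradict Theorem~\ref{thm:impossible}. For the same reason, totality itself is undecidable already for the small class of definitions used in that proof. Proposition~\ref{prop:complete} describes a class where no choice is needed and the analysis of the call-graph is exact.

\subsubsection*{Complexity}
Exact weights leave the problem in the complexity class of the original size-change principle~\cite{LJB}. This is a worst-case statement, and we have not implemented the test. By Theorem~\ref{thm:idem}, an implementation can first run Hyvernat's test, on idempotent loops only and without any coherence check, and turn to families of loops when that test fails.

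\subsubsection*{Higher-order types}
Lemma~\ref{lem:select} uses compactness, and hence finite branching. We do not know whether it has a useful analogue for infinitely branching datatypes.

\end{document}
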